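\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{theorem}

\def\Z{{\mathbb{Z}}}
\def\C{{\mathbb{C}}}
\def\A{{\mathcal{A}}}
\def\B{{\mathcal{B}}}

\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Shi}{Shi}

\numberwithin{equation}{section}
\newcommand{\owari}{\hfill$\square$}

\theoremstyle{break}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{define}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{A twisted logarithmic module and periodicity of Coxeter multiarrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abe's shift isomorphism describes the logarithmic module of a Coxeter
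multiarrangement $(\A,2k+m)$ when $m$ has values in $\{-1,0,1\}$. We extend it to
every $m:\A\to\Z$ by twisting his module with a complex parameter. It follows that,
up to the shift by $k$ times the Coxeter number, the graded Betti numbers do not
depend on $k$, and obey a duality between $m$ and $-m$, outside a finite set of $k$.
We show that the twist and the finite set are both necessary. The shift theorem
extends to all irreducible unitary reflection groups. The same method answers
Yoshinaga's shift and duality problems for deformations of Weyl arrangements at the
level of Betti numbers, in every type, for all large $k$.
\end{abstract}
\setcounter{section}{-1}

\section{Introduction}

Let $V$ be a complex vector space of dimension $\ell\ge2$ with a positive definite
Hermitian form, $S:=\mathrm{Sym}(V^*)$, and $F$ the fraction field of $S$. Rational
vector fields are elements of $F\otimes V$, and their degree is that of their
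coefficients. For a graded module $M$ we write $M^*$ for its dual and put
$M(a)_b=M_{a+b}$. The notation $M\approx N$ means that $M$ and $N$ have the same
graded Betti numbers.

Let $\A$ be a finite set of linear hyperplanes. For $H\in\A$ let $\alpha_H$ be a
defining linear form and $\pi_H$ the orthogonal projection onto $H^\perp$. Put
$Q:=\prod_H\alpha_H$ and $f^{n\pi_H}:=1-\pi_H+f^n\pi_H$ for $f\in F^\times$,
$n\in\Z$. The \textit{generalized logarithmic module} of a multiplicity
$m:\A\to\Z$, due to Abe \cite{A}, can be written as
$$
D\Omega(\A,m)=\{\theta\in S[Q^{-1}]\otimes V\mid
\alpha_H^{-m(H)\pi_H}\theta\ \mbox{has no pole along}\ H\ (H\in\A)\}.
$$
For $m\ge0$ it is Ziegler's module $D(\A,m)$ of polynomial derivations with
$\theta(\alpha_H)\in S\alpha_H^{m(H)}$ for all $H$ (\cite{Z}). We put
$|m|:=\sum_Hm(H)$.

From now on $\A$ is the reflection arrangement of an irreducible finite unitary
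reflection group $W$ on $V$. Let $e(H)$ be the order of the pointwise stabilizer of
$H$ and $h:=|e|/\ell$. The main case is that of a Coxeter group, where $e\equiv2$
and $h$ is the Coxeter number. In that case let $D$ be K.~Saito's primitive
derivation, $\nabla$ the standard flat connection and $\theta_E$ the Euler
derivation. Building on \cite{T}, \cite{Y1} and \cite{AY}, Abe
\cite[Theorems 0.7 and 2.1]{A} proved that
$\Phi_k(\theta):=\nabla_\theta\nabla_D^{-k}\theta_E$ gives an isomorphism
\begin{equation}
D\Omega(\A,m)(-kh)\simeq D\Omega(\A,2k+m)\quad\mbox{for}\ m:\A\to\{-1,0,1\}.
\label{abe}
\end{equation}
For such $m$ he deduced that $D(\A,2k+m)(kh)$ and $D(\A,2k-m)(kh)$ are dual.

Later work changed the group or the base multiplicity $2k$. See \cite{W} for
multiplicities constant on orbits, \cite{HMRS} and \cite{ARSY} for well-generated
groups, where $1-e$ takes the place of $-1$, and \cite{AMRW} for universal
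derivations of other arrangements. In these shift isomorphisms the perturbation $m$
stays in the same small range. Outside it, freeness has been classified on a large
cone of multiplicities in type $A$ (\cite{ANN}, \cite{D}), but even the exponents in
type $B_2$ are not completely known (\cite{M}).

Our purpose is to remove the restriction on $m$. Fix $H\in\A$ and write
$t=\alpha_H$, $\pi=\pi_H$. Let $v\in H^\perp$ satisfy $t(v)=1$, let $s$ generate the
pointwise stabilizer of $H$, and let $K\subset F$ be the kernel of $\partial_v$.
Then $K$ is the function field of $H$, $F=K(t)\subset K((t))$, and
$\partial_v=d/dt$. Put
$$
B_H:=t\sum_{L\in\A\setminus\{H\}}e(L)\frac{\alpha_L(v)}{\alpha_L}\pi_L .
$$

\begin{define}
Call $c\in\C$ admissible if $c\in\Z$, or if $ce(H)\notin\Z$ for all $H$. For such
$c$ let $U_H(c)\in K[[t]]\otimes\End V$ be the unique solution (Lemma \ref{series}) of
\begin{equation}
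t\frac{dU}{dt}+ce(H)[\pi,U]=cUB_H,\quad U|_{t=0}=1,\quad U(sx)=sU(x)s^{-1}.
\label{ode}
\end{equation}
The twisted logarithmic module $D\Omega_c(\A,m)$ consists of those
$\theta\in S[Q^{-1}]\otimes V$ for which
$\alpha_H^{-m(H)\pi_H}U_H(c)\,\theta$ has no pole along $H$, for every $H\in\A$.
\end{define}

The twist has no effect when $1-e\le m\le1$ (Proposition \ref{range}). So part (1)
of our main theorem contains (\ref{abe}). Parts (2) and (3) concern only the
classical modules.

\begin{theorem}
Let $\A$ be an irreducible Coxeter arrangement and $m:\A\to\Z$ any multiplicity.
\begin{itemize}
\item[(1)] For every $k\in\Z$ there is an isomorphism
$$
D\Omega_k(\A,m)(-kh)\simeq D\Omega(\A,2k+m).
$$
For $k\ge0$ it is given by $\Phi_k$.
\item[(2)] The graded Betti numbers of $D(\A,2k+m)(kh)$ are the same for all
sufficiently large $k$.
\item[(3)] $\bigl(D(\A,2k+m)(kh)\bigr)^*\approx D(\A,2k-m)(kh)$ for all sufficiently
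large $k$.
\end{itemize}
\label{main}
\end{theorem}

In particular the projective dimension of $D(\A,2k+m)$ is eventually constant.
Either $(\A,2k+m)$ and $(\A,2k-m)$ are both non-free for all large $k$, or they are
both free for all large $k$, with exponents $(kh+d_i)_i$ and $(kh-d_i)_i$ for fixed
integers $d_i$. Theorem \ref{shift} gives (1) for $k\ge0$, and (2), for all
well-generated groups. It also covers the remaining unitary reflection groups, with
$k$ restricted to the multiples of a fixed integer.

One would like to drop the twist in (1), to have isomorphisms in (2), or at least to
have (2) for all $k$ such that $2k+m$ is balanced. (In rank two, $m$ is
\textit{balanced} if $2m(H)<|m|$ for all $H$.) All three statements are false.

\begin{theorem}
\begin{itemize}
\item[(1)] Let $\A$ be an irreducible Coxeter arrangement and $k>0$. Then $\Phi_k$
maps $D\Omega(\A,m)$ onto $D\Omega(\A,2k+m)$ if and only if $-1\le m\le1$. If $m$ is
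supported on one hyperplane $H$ and $|m(H)|\ge2$, there is no graded isomorphism
between the two sides of (\ref{abe}).
\item[(2)] In type $A_3$ there is $m:\A\to\{0,1,2\}$ such that the modules
$D(\A,2k+m)$, $k\ge1$, are pairwise non-isomorphic, even as ungraded modules.
\item[(3)] In type $B_2$, for every $q\ge0$ there is a balanced $m>0$ such that, for
$k\ge0$, the two exponents of $(\A,2k+m)$ are equal if and only if $k\ne q$.
\end{itemize}
\label{sharp}
\end{theorem}

In type $A$ we can say exactly where the Hilbert series is periodic. The answer is
the balanced cone of \cite{D}.

\begin{theorem}
Let $\A$ be of type $A_\ell$, let $m\ge0$, and let $m_{ij}$ be the multiplicity of
$\{x_i=x_j\}$. Then $\dim D(\A,m+2)_{d+h}\le\dim D(\A,m)_d$ for all $d$. Equality
holds for all $d$ if and only if $m_{ij}\le m_{pi}+m_{pj}+1$ for all distinct
$i,j,p$.
\label{braid}
\end{theorem}

There is also an affine form of the shift problem. Let $\Delta\subset V^*$ be a
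reduced irreducible crystallographic root system, and let $\A^{[a,b]}$ consist of the
affine hyperplanes $\{\alpha=j\}$ with $\alpha\in\Delta^+$, $j\in\Z$ and
$a\le j\le b$. For a finite set $\B$ of such hyperplanes put
$$
D_0(\B):=\{\theta\in S[z]\otimes V\mid\theta(\alpha)\in S[z](\alpha-jz)\
\mbox{for all}\ \{\alpha=j\}\in\B\}.
$$
This is a complement to the Euler summand in the derivation module of the cone of
$\B$. Yoshinaga \cite{Y3} asked for shift and duality properties of
$D_0(\A^{[a-k,b+k]})$. Resolutions are known in type $A_2$ (\cite{AFV}), in type
$B_2$, and for the interval $[-k,k+2]$ in type $A_3$ (\cite{AF}). By \cite{AF} the
shifted modules need not be isomorphic. For their Betti numbers we prove the
following in every type.

\begin{theorem}
Fix $a,b\in\Z$ and put $N_k:=D_0(\A^{[a-k,b+k]})$. For all sufficiently large $k$,
$$
N_{k+1}\approx N_k(-h)\quad\mbox{and}\quad N_k^*\approx N_k\bigl((2k+b-a+1)h\bigr).
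$$
\label{affine}
\end{theorem}

Equation (\ref{ode}) is the local form of the Dunkl, or Knizhnik--Zamolodchikov,
connection in the reflection representation (\cite{O}, \cite{CHL}). At integral
parameters this connection is known to govern quasi-invariants, and hence
$W$-invariant multiplicities (\cite{BC}, \cite{AEFY}). What we add is that any
other multiplicity involves only finitely many terms of the local solutions, and that
these terms are rational in the parameter.

Section one develops the twisted module. Section two proves Theorem \ref{main} and
Theorem \ref{sharp} (1). Section three treats types $A$ and $B_2$, proving Theorem
\ref{braid} and the rest of Theorem \ref{sharp}. Section four proves Theorem
\ref{affine}.

\section{Twisted logarithmic module of a multiarrangement}

We keep the notation $t,\pi,v,s,K$ attached to $H$, and write $e$ for $e(H)$ in local
computations. Thus $s=1-\pi+\xi\pi$ for a primitive $e$-th root of unity $\xi$.

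\begin{lemma}
For admissible $c$, (\ref{ode}) has a unique solution $U=\sum_{n\ge0}U_nt^n$. Each
$U_n\in K\otimes\End V$ is homogeneous of degree $-n$ and depends rationally on $c$.
Moreover $\pi U(1-\pi)$ is divisible by $t$, and $(1-\pi)U\pi$ by $t^{e-1}$.
\label{series}
\end{lemma}

\noindent
\textbf{Proof}.
Put $E_n:=\{X\in K\otimes\End V\mid sXs^{-1}=\xi^nX\}$. Since $s$ fixes $K$ and
$t(sx)=\xi t(x)$, the last condition in (\ref{ode}) says that $U_n\in E_n$. The
reflection $s$ permutes $\A\setminus\{H\}$, so $B_H(sx)=sB_H(x)s^{-1}$. Hence
$B_H=\sum_{n\ge1}B_nt^n$ with $B_n\in E_n$ of degree $-n$. The differential equation
reads
\begin{equation}
(n+ce\ad\pi)U_n=c\sum_{i=0}^{n-1}U_iB_{n-i}\qquad(n\ge1),
\label{rec}
\end{equation}
and by induction the right side lies in $E_n$.

We claim that $n+ce\ad\pi$ is invertible on $E_n$. It multiplies the four blocks of a
matrix by $n$, $n$, $n+ce$ and $n-ce$. If $n\pm ce=0$, then $c\in\Z$ by
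admissibility, so $e\mid n$. In that case $E_n$ commutes with $s$, and $\ad\pi$
vanishes on it. This proves the claim, and (\ref{rec}) gives the first two
assertions. Finally, for $X\in E_n$ the block $\pi X(1-\pi)$ vanishes unless
$n\equiv1$, and $(1-\pi)X\pi$ vanishes unless $n\equiv-1$, modulo $e$. \owari
\medskip

The next lemma is used again in Section four. Let $R$ be a standard graded
polynomial ring over $\C$ and $\beta_1,\ldots,\beta_r$ pairwise non-proportional
nonzero linear forms with product $b$. Let $G_1,\ldots,G_r$ be invertible
$\ell\times\ell$ matrices of homogeneous rational functions of degree zero. Put
$$
M(\beta_i,G_i):=\{\theta\in R[b^{-1}]^\ell\mid
G_i\theta\in R_{(\beta_i)}^\ell\ \mbox{for all}\ i\}.
$$
We write $G^{-T}$ for the inverse of the transpose $G^T$.

\begin{lemma}
\begin{itemize}
\item[(1)] $M=M(\beta_i,G_i)$ is a finitely generated graded module. Its localization
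is $G_i^{-1}R_{(\beta_i)}^\ell$ at $(\beta_i)$ and $R_{\mathfrak p}^\ell$ at every
other prime $\mathfrak p$ of height one, and $M$ is the intersection of these
localizations. Also $M^*=M(\beta_i,G_i^{-T})$.
\item[(2)] Suppose that such data $\beta_i(c),G_i(c)$ are given over the field
$\C(c)$. Then the modules $M_a:=M(\beta_i(a),G_i(a))$ are defined and have the same
graded Betti numbers for all $a\in\C$ outside a finite set.
\end{itemize}
\label{family}
\end{lemma}

\noindent
\textbf{Proof}.
Choose $n$ bounding the pole orders of $G_i$ and $G_i^{-1}$ along $\beta_i$ for all
$i$.

(1) We have $b^nR^\ell\subset M\subset b^{-n}R^\ell$. Any vector of
$G_i^{-1}R_{(\beta_i)}^\ell$ is carried into $M$ by a polynomial prime to $\beta_i$.
This gives finite generation and the localizations, whose intersection is $M$ by
definition. A rational vector pairs $M$ into $R$ exactly when it pairs
$M_{\mathfrak p}$ into $R_{\mathfrak p}$ for every $\mathfrak p$ of height one. This
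gives the dual.

(2) Write $G_i=P_i/(\beta_i^nu_i)$ and $G_i^{-1}=P_i'/(\beta_i^nu_i)$, where
$P_i,P_i',u_i$ are polynomial and homogeneous, and $\beta_i\nmid u_i$. Choose
$0\ne f\in\C[c]$ such that all coefficients lie in $T:=\C[c,f^{-1}]$. We may assume
that, whenever $f(a)\neq0$, the $\beta_i(a)$ are nonzero and pairwise
non-proportional and $\beta_i(a)\nmid u_i(a)$. Put $R_T:=T\otimes R$ and consider
$$
\varphi:R_T^\ell\longrightarrow\bigoplus_i(R_T/\beta_i^{2n})^\ell(\deg P_i),
\qquad\eta\longmapsto(P_i\eta)_i .
$$
The specialization of $\varphi$ at $c=a$ has kernel $b(a)^nM_a$.

By generic freeness (\cite[Theorem 14.4]{E}), after replacing $f$ by a multiple, the
target and the cokernel of $\varphi$ are free over $T$. Then the image and the kernel
$N$ of $\varphi$ are flat over $T$, and $N/(c-a)N=b(a)^nM_a$.

Take a minimal graded free resolution of $N\otimes_T\C(c)$ over $\C(c)\otimes R$.
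After enlarging $f$ it comes from a finite complex of graded free $R_T$-modules
augmented to $N$. The homology is finitely generated over $R_T$ and is $T$-torsion,
so it vanishes after enlarging $f$ once more. As $N$ is $T$-flat, setting $c=a$ gives
a free resolution of $b(a)^nM_a\simeq M_a(-nr)$. The nonzero entries of its
differentials have positive degree, so it is minimal. \owari
\medskip

When $W$ is a Coxeter group, transposes and duals refer to the $W$-invariant
symmetric bilinear form. For this form every $\pi_H$ is symmetric.

\begin{theorem}
Let $m:\A\to\Z$ be any multiplicity.
\begin{itemize}
\item[(1)] The graded Betti numbers of $D\Omega_c(\A,m)$ are the same for all
admissible $c$ outside a finite set.
\item[(2)] If $W$ is a Coxeter group, then
$D\Omega_c(\A,m)^*=D\Omega_{-c}(\A,-m)$ for all admissible $c$.
\end{itemize}
\label{twisted}
\end{theorem}

\noindent
\textbf{Proof}.
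Fix $N>\max_H|m(H)|$. If $\bar U\equiv U_H(c)$ modulo $t^N$, then
$$
t^{-m(H)\pi}\,\bar UU_H(c)^{-1}\,t^{m(H)\pi}\equiv1\pmod t .
$$
Thus $\bar U$ and $U_H(c)$ impose the same condition along $H$. Choose a nonzero
linear form $y\in K$, which is a unit along $H$, and put
$G_H(c):=(t/y)^{-m(H)\pi}\sum_{n<N}U_nt^n$. This matrix has degree zero, is rational
in $c$, and
\begin{equation}
D\Omega_c(\A,m)=M(\alpha_H,G_H(c)).
\label{lattice}
\end{equation}
So (1) follows from Lemma \ref{family} (2).

For (2) put $Z:=U_H(c)U_H(-c)^T$. Since $\pi$ and $B_H$ are symmetric, (\ref{ode})
gives $t\,dZ/dt+2c[\pi,Z]=0$. Also $Z_0=1$ and $Z_n\in E_n$. The operator
$n+2c\ad\pi$ is invertible on $E_n$ for $n\ge1$, so $Z=1$. Therefore $G_H(c)^{-T}$
imposes the same condition as $t^{m(H)\pi}U_H(-c)$, and Lemma \ref{family} (1)
applies. \owari
\medskip

Since $U_H(0)=1$, we have $D\Omega_0=D\Omega$. The case $c=0$ of (2) is the duality
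theorem of \cite{A}. We now compare the two modules for $c\ne0$.

\begin{prop}
\begin{itemize}
\item[(1)] If $1-e\le m\le1$, then $D\Omega_c(\A,m)=D\Omega(\A,m)$.
\item[(2)] Let $W$ be a Coxeter group and $c\ne0$. If $|m(H)|\ge2$ for some $H$, then
$D\Omega_c(\A,m)\ne D\Omega(\A,m)$. If moreover $m$ vanishes outside $H$, the two
graded modules are not isomorphic.
\end{itemize}
\label{range}
\end{prop}

\noindent
\textbf{Proof}.
The determinant of $U=U_H(c)$ is a unit. By (\ref{lattice}) and Lemma \ref{family}
(1), the modules agree if and only if $t^{-m(H)\pi}Ut^{m(H)\pi}$ has no pole for
every $H$. This means that
\begin{equation}
t^{-m(H)}\pi U(1-\pi)\quad\mbox{and}\quad t^{m(H)}(1-\pi)U\pi
\label{blocks}
\end{equation}
have no pole. So (1) follows from Lemma \ref{series}.

Let $W$ be a Coxeter group. For $u\in K\otimes H$, the case $n=1$ of (\ref{rec})
gives
\begin{equation}
(1+2c)\,\pi U_1u=c\,\gamma(u)v,\qquad
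\gamma(u):=2\sum_{L\ne H}\tr(\pi\pi_L)\frac{\alpha_L(u)}{\alpha_L|_H}.
\label{first}
\end{equation}
By Schur's lemma $2\sum_{L\in\A}\pi_L=h$. Hence $\gamma$ takes the value $h-2>0$ on
the Euler field of $H$, and $\pi B_1(1-\pi)\ne0$. As $B_1$ is symmetric, both
off-diagonal blocks of $U_1$ are nonzero. Thus one of the matrices (\ref{blocks}) has
a pole if $|m(H)|\ge2$.

Suppose that $m(H)\ge2$ and that $m$ vanishes elsewhere. The degree zero part of
$D\Omega(\A,m)$ is $H$. That of $D\Omega_c(\A,m)$ lies in
$\{u\in H\mid\gamma(u)=0\}$, which is smaller. The case $m(H)\le-2$ follows by
Theorem \ref{twisted} (2). \owari

\section{Application to reflection multiarrangements}

Call $J\in F\otimes\End V$ a \textit{$k$-frame} if it is homogeneous of degree $kh$,
satisfies $J(wx)=wJ(x)w^{-1}$ for $w\in W$, and its columns form an $S$-basis of
$D\Omega(\A,ke)$. Frames are provided by known results.

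\begin{prop}
There is an integer $p\ge1$ such that a $k$-frame exists for every
$k\in p\Z_{\ge0}$. If $W$ is well-generated, one can take $p=1$ and
$J\theta=\Phi_k(\theta)$. If $W$ is a Coxeter group, $k$-frames exist for all
$k\in\Z$.
\label{frame}
\end{prop}

\noindent
\textbf{Proof}.
Let $W$ be well-generated and $k\ge0$. The field $\zeta=\nabla_D^{-k}\theta_E$ is
$W$-invariant of degree $kh+1$, and its $\ell$ partial derivatives form a basis of
$D(\A,ke)$ (\cite{Y1} for Coxeter groups, \cite{HMRS} and \cite{ARSY} in general).
So its Jacobian matrix $J$ is a $k$-frame. For a Coxeter group, $J^{-T}$ is a
$(-k)$-frame by Theorem \ref{twisted} (2) with $c=0$.

For general $W$ we use Berest and Chalykh \cite[Section 7]{BC}. Let
$\mathbf k=(k_{H,i})$, $0\le i<e(H)$, be a $W$-invariant family of nonnegative
integers with $k_{H,0}=0$, and $\tau$ an irreducible representation. Let
$\mathbf Q_{\mathbf k}(\tau)$ consist of those elements of $S\otimes\tau$ whose
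component in the $i$-th isotypic part of $\tau$ under the stabilizer of $H$ is
divisible by $\alpha_H^{e(H)k_{H,i}}$, for all $H$ and $i$. They prove that
$\mathbf Q_{\mathbf k}(\tau)\simeq S\otimes\mathrm{kz}_{-\mathbf k}(\tau)$,
compatibly with $S$ and $W$. Here $\mathrm{kz}$ is a homomorphism from the additive
group of integral parameters to the group of permutations of the irreducible
representations.

Take $k_{H,i}=k$ for $i\ne0$, so that $\mathbf Q_{\mathbf k}(V)=D(\A,ke)$. Let $p$ be
the order of the permutation belonging to $k=1$. If $p\mid k$, then $D(\A,ke)$ is
free and its space of minimal generators is isomorphic to $V$. By irreducibility this
space lies in one degree, which is $kh$ by Saito's criterion (\cite{Z}). An
equivariant homogeneous lift of it is a $k$-frame. \owari
\medskip

\begin{theorem}
Let $W$ be any irreducible finite unitary reflection group and $J$ a $k$-frame. For
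every $m:\A\to\Z$, multiplication by $J$ is an isomorphism
$$
D\Omega_k(\A,m)(-kh)\longrightarrow D\Omega(\A,ke+m).
$$
Consequently the graded Betti numbers of $D(\A,ke+m)(kh)$ are the same for all
sufficiently large multiples $k$ of $p$.
\label{shift}
\end{theorem}

\noindent
\textbf{Proof}.
Inverting $Q$ in $J(S\otimes V)=D\Omega(\A,ke)$ shows that $J$ is invertible over
$S[Q^{-1}]$. It remains to compare the conditions along each $H\in\A$.

\noindent
\textbf{Step 1}. Local form of $J$. Localizing the same equality at $(t)$ gives
\begin{equation}
J=t^{ke\pi}Y,\qquad Y\ \mbox{and}\ Y^{-1}\ \mbox{regular along}\ H.
\label{local}
\end{equation}
The matrix $t^{ke\pi}$ commutes with $s$ and is unchanged by $x\mapsto sx$. Hence
$Y(sx)=sY(x)s^{-1}$. In particular $Y_0:=Y|_{t=0}$ commutes with $s$, and so with
$\pi$.

\noindent
\textbf{Step 2}. The differential equation. We claim that
\begin{equation}
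J^{-1}\partial_uJ=k\sum_{L\in\A}e(L)\frac{\alpha_L(u)}{\alpha_L}\pi_L\qquad(u\in V).
\label{kz}
\end{equation}
By (\ref{local}),
\begin{equation}
J^{-1}\partial_uJ=ke\frac{t(u)}{t}Y^{-1}\pi Y+Y^{-1}\partial_uY,
\label{logder}
\end{equation}
and $Y^{-1}\pi Y\equiv\pi$ modulo $t$ by Step 1. So the difference of the two sides
of (\ref{kz}) has no pole along any $H\in\A$. It is then a polynomial matrix of
degree $-1$, hence zero.

\noindent
\textbf{Step 3}. Comparison. For $u=v$, (\ref{kz}) and (\ref{logder}) give
$t\,dY/dt+ke[\pi,Y]=kYB_H$. The matrix $Y_0$ is independent of $t$ and commutes with
$\pi$. Therefore $Y_0^{-1}Y$ satisfies (\ref{ode}) with $c=k$, and $Y=Y_0U_H(k)$ by
Lemma \ref{series}. It follows that
$$
t^{-(ke+m(H))\pi}J\theta=Y_0\,t^{-m(H)\pi}U_H(k)\,\theta .
$$
As $Y_0$ is invertible over $K$, we have $J\theta\in D\Omega(\A,ke+m)$ if and only if
$\theta\in D\Omega_k(\A,m)$. The last assertion follows from Theorem \ref{twisted}
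(1). \owari
\medskip

\noindent
\textbf{Proof of Theorem \ref{main} and Theorem \ref{sharp} (1)}.
Parts (1) and (2) of Theorem \ref{main} follow from Proposition \ref{frame} and
Theorem \ref{shift}. For large $k$, Theorem \ref{twisted} gives
$$
D\Omega_k(\A,m)^*=D\Omega_{-k}(\A,-m)\approx D\Omega_k(\A,-m),
$$
which is (3) in view of (1). Theorem \ref{sharp} (1) follows from Theorem \ref{main}
(1) and Proposition \ref{range}. \owari
\medskip

\begin{example}
Let $\A$ be a Coxeter arrangement and $H\in\A$. Let $\B\subset\A$ be free with
exponents $(1,d_2,\ldots,d_\ell)$, and suppose that it contains $H$ and every
hyperplane not orthogonal to $H$. Let $m$ be $2$ on $H$, $1$ on
$\B\setminus\{H\}$ and $0$ elsewhere. Define $\lambda:D(\B)\to S$ by
$$
\lambda(\theta):=(1+2k)\frac{\theta(\alpha_H)}{\alpha_H}
+2k\sum_{L\in\B\setminus\{H\}}\tr(\pi_H\pi_L)\frac{\theta(\alpha_L)}{\alpha_L}.
$$
By (\ref{first}), $D\Omega_k(\A,m)=\lambda^{-1}(S\alpha_H)$. Since
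$\lambda(\theta_E)=1+kh\ne0$, we get $D(\B)=S\theta_E\oplus\ker\lambda$ and
$D\Omega_k(\A,m)=S\alpha_H\theta_E\oplus\ker\lambda$. So $(\A,2k+m)$ is free with
exponents $(kh+2,kh+d_2,\ldots,kh+d_\ell)$ for every $k$. If $\B\ne\A$, these
multiplicities lie outside the range of (\ref{abe}).
\end{example}

\section{Multiarrangements of types $A$ and $B_2$}

In type $A_\ell$ we take $S=\C[x_i-x_j\mid 0\le i,j\le\ell]$, so that $h=\ell+1$, and
we write $\theta_{ij}:=\theta(x_i-x_j)$.
\medskip

\noindent
\textbf{Proof of Theorem \ref{braid}}.
Let $\delta_p$ be $1$ on the hyperplanes $\{x_p=x_j\}$ and $0$ on the others.
Differentiating all the $\theta_{ij}$ with respect to $x_p$ defines a $\C$-linear map
of degree $-1$,
$$
\nabla_p:D(\A,m+\delta_p)\longrightarrow D(\A,m).
$$
For $\eta$ in the source, $\eta_{pj}$ vanishes at $x_p=x_j$. So $\nabla_p$ is
injective, and the only possible preimage of $\theta\in D(\A,m)$ is given by
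$\eta_{pj}=\int_{x_j}^{x_p}\theta_{pj}\,dx_p$ for $j\ne p$. This $\eta$ satisfies the
conditions along the hyperplanes $\{x_p=x_j\}$. For $i,j\ne p$ we have
$$
\eta_{ij}=\eta_{pj}-\eta_{pi}
=\int_{x_j}^{x_i}\theta_{pj}\,dx_p+\int_{x_i}^{x_p}\theta_{ij}\,dx_p ,
$$
and the second integral is divisible by $(x_i-x_j)^{m_{ij}}$.

Suppose that $m_{ij}\le m_{pi}+m_{pj}+1$. Expand in $u=x_p-x_i$ and $w=x_p-x_j$, with
coefficients in $\C[x_j-x_l\mid l\ne p,i,j]$. Since $(u-w)^{m_{ij}}$ divides
$\theta_{pj}-\theta_{pi}$, the components of $\theta_{pj}$ and $\theta_{pi}$ of degree
$d\le m_{ij}-2$ in $(u,w)$ coincide. They are then divisible by
$u^{m_{pi}}w^{m_{pj}}$, whose degree exceeds $d$, so they vanish. Hence
$\theta_{pj}\in(u,w)^{m_{ij}-1}$ if $m_{ij}\ge1$, and the first integral is also
divisible by $(x_i-x_j)^{m_{ij}}$.

Suppose instead that $m_{ij}>m_{pi}+m_{pj}+1$. For
$\theta=\prod_{l\ne p}(x_p-x_l)^{m_{pl}}\partial_{x_p}\in D(\A,m)$, the polynomial
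$\eta_{ij}$ vanishes to order exactly $m_{pi}+m_{pj}+1$ along $x_i=x_j$. So $\theta$
has no preimage.

Thus $\nabla_p$ is bijective if and only if $m_{ij}\le m_{pi}+m_{pj}+1$ for all
distinct $i,j\neq p$. The $\nabla_p$ commute and $\sum_p\delta_p=2$, so their product
is an injection $D(\A,m+2)\to D(\A,m)$ of degree $-h$. The inequalities of the
theorem are preserved by adding any $\delta_p$. If they hold, every factor is
bijective. If one fails at $p$, apply $\nabla_p$ last to see that the product is not
surjective. \owari
\medskip

The next two proofs use derivations given by the integral expressions of Feigin, Wang
and Yoshinaga \cite{FWY}.
\medskip

\noindent
\textbf{Proof of Theorem \ref{sharp} (2)}.
Take
$$
m_{01}=m_{23}=2,\qquad m_{02}=m_{12}=1,\qquad m_{03}=m_{13}=0.
$$
For $k\ge1$ put $(\mu_0,\mu_1,\mu_2,\mu_3):=(k,k,k+1,k)$ and $n_{ij}:=\mu_i+\mu_j$.
Then $2k+m$ is obtained from $n$ by adding $2$ at $\{x_0=x_1\}$ and $1$ at
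$\{x_2=x_3\}$. Define $\zeta$ by
$$
\zeta_{ij}:=\int_{x_j}^{x_i}\prod_{l=0}^3(t-x_l)^{\mu_l}dt=(x_i-x_j)^{n_{ij}+1}g_{ij}.
$$
Modulo $x_i-x_j$, the polynomial $g_{ij}$ is a nonzero constant multiple of
$\prod_{l\ne i,j}(x_i-x_l)^{\mu_l}$.

The map $\theta\mapsto\nabla_\theta\zeta$ sends $\Der_\C(S)$ into $D(\A,n)$ and has
degree $\sum\mu_l=|n|/3$. By Saito's criterion it is an isomorphism once its
determinant is nonzero. To check this, suppose that $\nabla_u\zeta$ vanishes at a real
point $x_0<x_1<x_2<x_3$ for a real constant field $u=\sum u_l\partial_{x_l}$. As
$\sum\partial_{x_l}$ kills $S$, we may assume $\sum\mu_lu_l=0$. Then
$P(t):=\sum_l\mu_lu_l\prod_{j\ne l}(t-x_j)$ has degree at most two. The integral of
$P(t)\prod(t-x_l)^{\mu_l-1}$ over each of the three intervals $[x_i,x_{i+1}]$ is
zero. So $P$ has three zeros, whence $P=0$ and $u=0$.

For $\alpha=x_i-x_j$ we have
$$
(\nabla_\theta\zeta)_{ij}
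=\alpha^{n_{ij}}\bigl((n_{ij}+1)g_{ij}\theta(\alpha)+\alpha\,\theta(g_{ij})\bigr).
$$
This is divisible by $\alpha^{n_{ij}+1}$ exactly when $\theta(\alpha)=f\alpha$ with
$f\in S$. It is divisible by $\alpha^{n_{ij}+2}$ exactly when, in addition, $\alpha$
divides $(n_{ij}+1)fg_{ij}+\theta(g_{ij})$.

Use the coordinates $y=x_0-x_1$, $a=x_0-x_2$, $b=x_0-x_3$. The derivations tangent to
$\{x_0=x_1\}$ and $\{x_2=x_3\}$ are given by $\theta(y)=f_1y$,
$\theta(a-b)=f_2(a-b)$, $\theta(b)=f_3$, with arbitrary $f_i\in S$. The remaining
condition along $y=0$ is
$$
(2k+1)ab\,f_1+(k+1)b(a-b)f_2+\bigl(ka+(k+1)b\bigr)f_3\equiv0\pmod y .
$$
So there is an exact sequence of ungraded modules
$$
0\to D(\A,2k+m)\to S^3\to I_k/(y)\to0,\qquad I_k:=(y,\ ka+(k+1)b,\ b^2).
$$
Since $S/(y)$ has projective dimension one and $I_k$ is a complete intersection,
$$
\Ext^1_S(D(\A,2k+m),S)\simeq\Ext^2_S(I_k/(y),S)\simeq\Ext^3_S(S/I_k,S)\simeq S/I_k .
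$$
Thus the module determines $I_k$, and these ideals are pairwise distinct. \owari
\medskip

Sporadic balanced multiplicities of type $B_2$ with unequal exponents were found by
computer by Hoge and Wiesner, see \cite[Example 1.3]{M}. The following family places
such a multiplicity at any prescribed point of a sequence $2k+m$.
\medskip

\noindent
\textbf{Proof of Theorem \ref{sharp} (3)}.
On the lines $x,\ y,\ x-y,\ x+y$ take
$$
m=(14q+13,\ 6q+6,\ 4q+7,\ 4q+4).
$$
It is balanced since $|m|=28q+30$. Put $r=3q+3$, $i=4q+3+k$, $j=k$ and
$d=2r+2i+2j+1$. Then
$$
2k+m=(2r+2i+1,\ 2r+2j,\ i+j+4,\ i+j+1),\qquad|2k+m|=2d+4.
$$
With $\omega_r:=t^{2r}(x^2-t^2)^i(t^2-y^2)^jdt$ define
$\theta_r:=(\int_0^x\omega_r)\partial_x+(\int_0^y\omega_r)\partial_y$, of degree $d$.
Note that $\theta_r(x\mp y)=\int_{\pm y}^x\omega_r$. The values of $\theta_r$ on
$x,y,x-y,x+y$ vanish along the corresponding lines to the exact orders
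$$
2r+2i+1,\quad 2r+2j+1,\quad i+j+1,\quad i+j+1.
$$
The fields $\theta_r$ and $\theta_{r-1}$ are independent, because
$\theta_r(x)/\theta_{r-1}(x)$ vanishes along $x=0$ and $\theta_r(y)/\theta_{r-1}(y)$
does not. By Saito's criterion, $\theta_r$ and $x^2y\,\theta_{r-1}$ form a basis for
the multiplicity $2k+m-(0,0,3,0)$.

Since $\theta_r\notin D(\A,2k+m)$, the exponents of $2k+m$ are $(d+1,d+3)$ or
$(d+2,d+2)$. The first case occurs if and only if
$x^2y\,\theta_{r-1}-L\theta_r\in D(\A,2k+m)$ for some linear form $L$. Put $x=1$ and
$\rho:=\theta_{r-1}(x-y)/\theta_r(x-y)$. The condition is then that the coefficient
$\kappa$ of $(1-y)^2$ in the Taylor series of $y\rho$ at $y=1$ is zero.

Substitute $t^2=1-\sigma u$, where $\sigma=1-y^2$. The probability density on $[0,1]$
proportional to $u^i(1-u)^j$ has mean $\mu=(i+1)/n$ and variance
$\nu=\mu(1-\mu)/(n+1)$, where $n=i+j+2$. Hence
$$
\rho=\frac{\int_0^1(1-\sigma u)^{r-3/2}u^i(1-u)^jdu}
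{\int_0^1(1-\sigma u)^{r-1/2}u^i(1-u)^jdu}
=1+\mu\sigma+\bigl(\mu^2-(r-\tfrac32)\nu\bigr)\sigma^2+\cdots .
$$
Using $\sigma=2(1-y)-(1-y)^2$ we get $\kappa=4\mu^2-3\mu-(4r-6)\nu$. Therefore
$$
\frac{n(n+1)}{\mu}\,\kappa=n(n+1)-(j+1)(4n+4r-2)=4(q-k)(4q+k+4).
$$
For $k\ge0$ this vanishes exactly when $k=q$. \owari

\section{Application to deformations of Weyl arrangements}

Let $W$ be the Weyl group of $\Delta$ and $R=S[z]$. An \textit{affine root} is a
linear form $\beta=\alpha-jz$ with $\alpha\in\Delta$ and $j\in\Z$. We also view it as
a function on the real affine space $z=1$, and we put $\pi_\beta:=\pi_{\ker\alpha}$.
The affine Weyl group acts linearly on $V\oplus\C$, preserving $z$.

Let $k\ge1$ and fix a $k$-frame $J$. For an alcove $A$, let $\Shi_A^k$ consist of the
$k$ affine root hyperplanes nearest to $A$ on each side, in every parallel class. For
the fundamental alcove $A_0$ this is the extended Shi arrangement $\A^{[1-k,k]}$, and
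$w\Shi_A^k=\Shi_{wA}^k$ for $w$ in the affine Weyl group.

By Yoshinaga's theorem \cite{Y2}, $D_0(\Shi_A^k)$ is free with all exponents $kh$. By
\cite{Z}, a homogeneous basis restricts at $z=0$ to a basis of $D(\A,2k)$. So there
is a unique matrix $J_A$ of degree $kh$ whose columns form a basis of $D_0(\Shi_A^k)$
and which equals $J$ at $z=0$. If $\bar w$ is the linear part of $w$, uniqueness
gives
\begin{equation}
J_{wA}\circ w=\bar wJ_A\bar w^{-1}.
\label{equiv}
\end{equation}

The next lemma is a difference analogue of (\ref{kz}). It is a matrix form of the
behavior of Shi bases under simple reflections, which was studied by Abe and Terao
\cite{AT}; see also \cite{S}. We include a proof. Put
$$
C_\beta(c):=1-\pi_\beta+\frac{\beta+cz}{\beta-cz}\,\pi_\beta .
$$

\begin{lemma}
Let $A,A'$ be adjacent alcoves with common wall $\{\beta=0\}$, where $\beta>0$ on
$A$. Then $J_{A'}=J_AC_\beta(k)$.
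\label{wall}
\end{lemma}

\noindent
\textbf{Proof}.
Write $\pi=\pi_\beta$, $s=1-2\pi$ and $C=J_A^{-1}J_{A'}$. Let $w$ be the reflection
in the wall. The arrangement $\Shi_{A'}^k$ arises from $\Shi_A^k$ by replacing
$\{\beta=k\}$ with $\{\beta=-k\}$. So $(\beta-kz)C$ is a matrix of linear forms. As
$C=1$ at $z=0$, there is a constant matrix $N$ with
$$
C=1+\frac{zN}{\beta-kz},\qquad\mbox{and}\qquad\det C=\frac{\beta+kz}{\beta-kz}
$$
by Saito's criterion.

The wall belongs to $\Shi_A^k$, so $\pi J_A=0$ on $\beta=0$. There (\ref{equiv})
gives $J_{A'}=sJ_As=J_As$, that is, $J_A(2\pi-N/k)=0$. Now put $z=0$ as well. By
(\ref{local}), $J$ restricts to $Y_0(1-\pi)$ on the reflecting hyperplane of $s$.
Hence $(1-\pi)N=0$.

Thus $N$ has rank at most one, and the determinant gives $\tr N=2k$. So $N^2=2kN$ and
$C^{-1}=1-zN/(\beta+kz)=C\circ w$. On the other hand (\ref{equiv}) gives
$C\circ w=sC^{-1}s$. Therefore $N$ commutes with $s$, and $N=\pi N\pi=2k\pi$. \owari
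\medskip

For a finite set $\Gamma$ of affine roots, let $\B_k(\Gamma)$ be the symmetric
difference of $\Shi_{A_0}^k$ and the set of hyperplanes $\{\beta=k\}$,
$\beta\in\Gamma$.

\begin{theorem}
For all sufficiently large $k$, the graded Betti numbers of $D_0(\B_k(\Gamma))(kh)$
do not depend on $k$, and
$$
\bigl(D_0(\B_k(\Gamma))(kh)\bigr)^*\approx D_0(\B_k(-\Gamma))(kh).
$$
\label{gamma}
\end{theorem}

\noindent
\textbf{Proof}.
For each $\beta\in\Gamma\cup-\Gamma$ choose an alcove $A_\beta$ separated from $A_0$
by $\{\beta=0\}$, and a gallery from $A_\beta$ to $A_0$. Make the same choices for
$\beta$ and $-\beta$. Let $G_\beta(c)$ be the ordered product of the matrices
$C_\gamma(c)$ over the walls crossed, with $\gamma$ positive on the alcove being
left. It has degree zero, is rational in $c$, and does not depend on $k$. Lemma
\ref{wall} gives $J_{A_0}=J_{A_\beta}G_\beta(k)$ for all $k\ge1$. The forms
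$\beta-cz$ are pairwise non-proportional over $\C(c)$. So Lemma \ref{family} applies
to
$$
M_c(\Gamma):=M(\beta-cz,\ G_\beta(c))_{\beta\in\Gamma}.
$$

The module $D_0(\B)$ is the intersection of its localizations at primes of height
one. Each localization depends only on whether the prime defines a member of $\B$.
For a fixed alcove $A$ and large $k$, the hyperplane $\{\beta=k\}$ lies in $\Shi_A^k$
if and only if $\beta>0$ on $A$. Hence, for large $k$, $D_0(\B_k(\Gamma))$ agrees
with $D_0(\Shi_{A_\beta}^k)$ at $(\beta-kz)$ for $\beta\in\Gamma$, and with
$D_0(\Shi_{A_0}^k)$ at all other primes of height one. This says that
$$
D_0(\B_k(\Gamma))=J_{A_0}M_k(\Gamma)\simeq M_k(\Gamma)(-kh).
$$
Lemma \ref{family} (2) now gives the first assertion.

Since $C_\gamma(c)^{-T}=C_\gamma(-c)$, we have $G_\beta(c)^{-T}=G_{-\beta}(-c)$. Also
$\beta-cz$ is proportional to $(-\beta)-(-c)z$. So Lemma \ref{family} gives
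$M_k(\Gamma)^*=M_{-k}(-\Gamma)\approx M_k(-\Gamma)$ for large $k$. \owari
\medskip

\noindent
\textbf{Proof of Theorem \ref{affine}}.
Let $\Gamma$ consist, for all $\alpha\in\Delta^+$, of the roots $\alpha-jz$ with
$\min(0,b)<j\le\max(0,b)$ and the roots $jz-\alpha$ with
$\min(a,1)\le j<\max(a,1)$. Put $k':=k+a-b-1$. For large $k$,
$$
\B_k(\Gamma)=\A^{[a-k,b+k]},\qquad
\B_k(-\Gamma)=\A^{[b+1-k,a-1+k]}=\A^{[a-k',b+k']}.
$$
Theorem \ref{gamma} gives $N_{k+1}\approx N_k(-h)$ and
$$
N_k^*\approx N_{k'}(2kh)\approx N_k\bigl((3k-k')h\bigr).
$$
Finally $3k-k'=2k+b-a+1$. \owari
\medskip

\begin{rem}
The proofs give no explicit bound for the exceptional values of $k$. By Theorem
\ref{sharp} (3), a bound in Theorem \ref{main} (2) must depend on $m$, even for
balanced $m$. We do not know whether exceptions occur in type $A$ under the
inequalities of Theorem \ref{braid}, or whether Theorem \ref{affine} also holds for
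small $k$.
\end{rem}

\end{document}
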